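\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inj}{inj}
\newcommand{\R}{\mathbb R}
\newcommand{\CN}{C_{\mathrm N}}
\newcommand{\QN}{Q_{\mathrm N}}
\newcommand{\dN}{\delta_{\mathrm N}}
\newcommand{\dI}{\delta_{\mathrm I}}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
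\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\m}{\mathbf m}
\newcommand{\ep}{\varepsilon}
\allowdisplaybreaks[2]

\title{Almost rigidity for the sharp Nash inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $(M^n,g)$ be a complete connected Riemannian manifold with nonnegative
scalar curvature. We prove that the deficit of its isoperimetric constant is at
most a dimensional multiple of the deficit of its optimal Nash constant, and
that $M$ is diffeomorphic to $\R^n$ when the latter deficit is small. A local
version shows that an almost sharp Nash inequality can replace the isoperimetric
hypothesis in Perelman's pseudolocality theorem. These are almost rigidity
counterparts of the rigidity theorem of Cheng and Lu [arXiv:2610.32560].
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The main results}

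Let $(M^n,g)$, $n\ge2$, be a smooth Riemannian manifold without boundary, with
scalar curvature $S$, and let $V\subset M$ be open. This paper compares the Nash
inequality \cite{Nash}
\[
 C\Bigl(\int_Vu^2\,d\mu_g\Bigr)^{1+2/n}
 \le\Bigl(\int_V|u|\,d\mu_g\Bigr)^{4/n}\int_V|\nabla u|^2\,d\mu_g
\]
with the isoperimetric inequality $I\,|\Omega|^{(n-1)/n}\le|\partial\Omega|$ for
$\Omega\Subset V$. The first amounts to an upper bound for the heat kernel. The
second is the strongest inequality of Sobolev type: by symmetrization it implies
the Sobolev, logarithmic Sobolev, Faber--Krahn and Nash inequalities with the
corresponding sharp constants. In general this implication cannot be reversed
\cite{CoulhonLedoux}. We measure both inequalities against Euclidean space.

\begin{definition}
For a nonzero compactly supported Lipschitz function $u$, put
\[
 \QN^g(u)=\frac{\|u\|_1^{4/n}\|\nabla u\|_2^2}{\|u\|_2^{2+4/n}} .
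\]
Let $\CN(V,g)$ be the infimum of $\QN^g(u)$ over $u$ supported in $V$, and let
$I(V,g)$ be the infimum of $|\partial\Omega|/|\Omega|^{(n-1)/n}$ over smooth open
sets $\Omega\Subset V$. Write $I_n=I(\R^n)$. The \emph{Nash deficit} and the
\emph{isoperimetric deficit} of $V$ are
\[
 \dN(V,g)=1-\frac{\CN(V,g)}{\CN(\R^n)},\qquad \dI(V,g)=1-\frac{I(V,g)}{I_n}.
\]
\end{definition}

Both deficits lie in $[0,1]$, and symmetrization gives $\dN\le2\dI$.

Druet, Hebey, and Vaugon \cite{DHV} showed that $\dN=0$ and $\Ric\ge0$ force
flatness. Cheng and Lu \cite{ChengLu}, following \cite{ChengLS,ChengGN}, reached
the same conclusion on a relatively compact open set from $\dN=0$ and
$\int S\ge0$. Their argument is infinitesimal and gives no information when $\dN$
is small but positive. For complete manifolds with $\Ric\ge0$ that case is
understood. If $\theta$ is the asymptotic volume ratio, then
$1-\dI=\theta^{1/n}$ by Brendle \cite{Brendle} and $1-\dN=\theta^{2/n}$ by
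Krist\'aly \cite{Kristaly}, and $M$ is diffeomorphic to $\R^n$ for $\theta$ close
to $1$ by Cheeger and Colding \cite{CC}. Our first theorem needs only the scalar
curvature.

\begin{theorem}\label{thm:global}
For every $n\ge2$ there are $\delta_n>0$ and $C_n<\infty$ with the following
property. Let $(M^n,g)$ be complete and connected, with $S\ge0$. Then
\begin{equation}\label{eq:global}
 \dI(M,g)\le C_n\,\dN(M,g).
\end{equation}
If $\dN(M,g)\le\delta_n$, then $M$ is diffeomorphic to $\R^n$, and there is a
complete Ricci flow $g(t)$, $0\le t<\infty$, with $g(0)=g$ and
$t^2|\Rm|^2+t|S|\le C_n\,\dN(M,g)$.
\end{theorem}

\begin{remark}
Since $\dN\le2\dI$, the two deficits are comparable, and the linear rate in
\eqref{eq:global} is optimal. No bound on the Ricci or sectional curvature is
assumed.
\end{remark}

\begin{remark}
The theorem is false for the $L^2$ Sobolev inequality, although that inequality
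is equivalent to the Nash inequality up to constants. For $n\ge3$, the
Schwarzschild metric $(1+|x|^{2-n})^{4/(n-2)}dx^2$ on $\R^n\setminus\{0\}$ is
complete and scalar flat. By conformal invariance it has exactly the Euclidean
Sobolev constant, yet it has two ends.
\end{remark}

Theorem~\ref{thm:global} follows from a local statement, in which $M$ need not be
complete. Call $x\in M$ \emph{$(\delta,r)$-regular} if
\[
 B_g(x,r)\Subset M,\qquad S\ge-r^{-2}\ \text{ on }B_g(x,r),\qquad
 \dN(B_g(x,r),g)\le\delta .
\]
We write $B_g(Z,r)$ for the open $r$-neighborhood of a set $Z$.

\begin{theorem}\label{thm:local}
There are $\delta_n>0$ and $C_n<\infty$ such that the following holds for every
compact set $Z\subset M$ of $(\delta,r)$-regular points.
\begin{enumerate}
\item[(i)] Every smooth open set $\Omega\subset Z$ satisfies
\[
 |\partial\Omega|\ge
 \bigl(1-C_n\delta-C_nr^{-2}|\Omega|^{2/n}\bigr)\,I_n|\Omega|^{(n-1)/n}.
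\]
\item[(ii)] If $\delta\le\delta_n$, there is a Ricci flow on
$B_g(Z,r/8)\times[0,\delta_nr^2]$ with $g(0)=g$ and
\[
 t^2|\Rm|^2+t|S|\le C_n(\delta+tr^{-2}).
\]
\end{enumerate}
\end{theorem}

Perelman's pseudolocality theorem \cite[Theorem 10.1]{Perelman} assumes a lower
bound for $S$ and an almost Euclidean isoperimetric inequality. Wang \cite{Wang}
replaced these by an almost nonnegative local entropy. Here the entropy
$\boldsymbol\nu(V,g,T)$ is the infimum of
\begin{equation}\label{eq:W}
 \int_V\bigl(\tau(4|\nabla u|^2+Su^2)-u^2\log u^2\bigr)d\mu_g
 -n-\frac n2\log(4\pi\tau)
\end{equation}
over $0<\tau\le T$ and $0\le u\in C_c^\infty(V)$ with $\|u\|_2=1$. The existence
theorems of He \cite{He} and Cheng \cite{ChengPL}, the regularity theory of Lee,
Naber, and Neumayer \cite{LNN}, and the recent extension of Perelman's theorem to
all complete flows by Huang and Peng \cite{HuangPeng} start from an isoperimetric
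or an entropy hypothesis. The usual passage from the Nash inequality to the
entropy loses the sharp constant. Under a lower bound for $S$ it need not.

\begin{corollary}\label{cor:pseudo}
For every $\ep>0$ there is $\delta=\delta(n,\ep)>0$ such that, if $p$ is
$(\delta,r)$-regular, then
$\boldsymbol\nu(B_g(p,r/2),g,\delta r^2)\ge-\ep$. Moreover, every complete Ricci
flow of bounded curvature with $g(0)=g$ satisfies $|\Rm|\le\ep/t$ on
$B_{g(t)}(p,\sqrt t/\ep)$ at all times $0<t\le\delta r^2$ at which it exists.
\end{corollary}

\subsection{Strategy of the proof}

There are two obstacles. Metrics with a lower scalar curvature bound have poor
compactness properties \cite{LNN}, so the rigidity theorem cannot be applied to a
limit. Also, no monotonicity formula along the Ricci flow is available to us for
the Nash constant, so Perelman's argument does not apply.

We prove a decay estimate instead. Suppose that $t^2|\Rm|^2+t|S|\le\eta\ll1$ on a
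large region, and that the initial Nash deficit and the negative part of the
initial scalar curvature are much smaller than $\eta$. We show that the bound
improves to $\eta/2$ at the center (Proposition~\ref{prop:decay}). Otherwise,
dividing the deviation from the flat metric by $\sqrt\eta$ and the scalar
curvature by $\eta$ gives a nontrivial linearized flow in the limit. The Bianchi
identity carries the Nash inequality to the initial data of this limit.

Those initial data are only in $H^1$, so an expansion at a point makes no sense
for them. The key observation is that the second variation of the Nash quotient,
averaged over translations, has an explicit positive Fourier symbol
(Lemma~\ref{lem:waves}). The Nash inequality therefore forces the data into
$H^2$. The expansion of Cheng and Lu then applies almost everywhere and gives a
contradiction.

With the decay estimate, the flow is built by the extension scheme of Hochard
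\cite{Hochard} and Simon--Topping \cite{ST}, which Cheng \cite{ChengPL} used
under an entropy hypothesis. Finally, we prove the isoperimetric inequality at
time $\eta^6$ with loss $O(\eta)$, although the metric deviates from a flat one
by about $\sqrt\eta$. The heat equation carries this inequality back to time
zero.

Several tools have precedents. The expansion of the scalar curvature in a
transverse traceless gauge goes back to Brill and Deser \cite{BD}. Integral Ricci
bounds obtained from the evolution of $S$ are central in \cite{LNN}.
Lemma~\ref{lem:lower} is a local maximum principle of the kind proved in
\cite{LeeTam}. The use of the heat flow for isoperimetry follows Ledoux
\cite{Ledoux}.

\subsection{Organization of this paper}

Section~\ref{sec:prelim} collects known results and introduces a quadratic form.
Section~\ref{sec:linear} identifies this form as the second variation of the Nash
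quotient and proves a linearized rigidity theorem. Section~\ref{sec:flow}
constructs the Ricci flow, and Section~\ref{sec:iso} derives the isoperimetric
inequality from it. The main results are deduced in Section~\ref{sec:proofs}. Two
computations with the quadratic form are left to the appendix.

\section{Preliminaries: the Euclidean extremal function, a quadratic form and
some known results}\label{sec:prelim}

Constants $C,c>0$ depend only on $n$ unless stated otherwise. The Euclidean
metric is $g_E$, and $B_R$ is the Euclidean ball of radius $R$ about $0$.
Subscripts on functions denote partial derivatives, and repeated indices are
summed. We write $\Rm'$, $\Ric'$, $S'$ for the linearizations of the curvatures
at $g_E$, so that $S'(h)=\partial_i\partial_jh_{ij}-\Delta\tr h$. A symmetric
$2$-tensor $h$ is called \emph{TT} if $\tr h=0$ and $\dv h=0$ with respect to
$g_E$.

\subsection{The Euclidean extremal function}

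By Carlen and Loss \cite{CarlenLoss}, $\CN(\R^n)$ is attained by a radial
function $U\in C^{1,1}(\R^n)$. It is smooth on $\overline{B_1}$, positive in
$B_1$, zero outside $B_1$, and for a constant $\lambda=\lambda(n)>0$ it satisfies
\begin{equation}\label{eq:U}
 \Delta U+\lambda U=\lambda\ \text{ in }B_1,\qquad
 U=|\nabla U|=0\ \text{ on }\partial B_1 .
\end{equation}
For a compactly supported Lipschitz function $w\ge0$, put
\begin{align*}
 \m(g,w)&=\Bigl(\int|\nabla w|_g^2\,d\mu_g,\ \int w^2d\mu_g,\ \int w\,d\mu_g\Bigr),\\
 J(g,w)&=\int\bigl(|\nabla w|_g^2-\lambda w^2+2\lambda w\bigr)d\mu_g .
\end{align*}
Let $\m_E$ and $J_E$ be their values at $(g_E,U)$. Then
$\m_E=|\partial B_1|\,(\frac\lambda2,\frac{n+2}{2n},\frac1n)$; see
\cite[Lemma 2.2]{ChengLu}. Since $\QN$ is a smooth function of $\m$ near $\m_E$,
Taylor's formula gives
\begin{equation}\label{eq:QJ}
 \frac{\QN^g(w)}{\CN(\R^n)}
 =1+\frac{J(g,w)-J_E}{\|\nabla U\|_2^2}+O\bigl(|\m(g,w)-\m_E|^2\bigr).
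\end{equation}

Let $\V$ be the space of $v\in H_0^1(B_1)$ that are $L^2$-orthogonal to all radial
functions. Subtracting spherical means shows that $\V\cap C_c^\infty(B_1)$ is
dense in $\V$. We use the main computation of Cheng and Lu in the following form.

\begin{theorem}[{\cite[Proposition 3.3, Theorem 4.7 and Section 5]{ChengLu}}]
\label{thm:CL}
Suppose that $S\equiv0$ near $p$ and $\Rm(p)\ne0$. There are
$\Phi\in\V\cap C_c^\infty(B_1)$ and $\gamma>0$ such that, in normal coordinates
$x$ at $p$, the functions $w_t(x)=(U+t\Phi)(x/\sqrt t)$ satisfy
$\QN^g(w_t)/\CN(\R^n)=1-\gamma t^2+o(t^2)$ as $t\downarrow0$.
\end{theorem}

\subsection{A quadratic form and its properties}

Define radial functions, vanishing outside $B_1$, by
\[
 \psi(r)=\int_r^1\frac{U'(s)^2}{s}\,ds,\qquad \Theta(r)=\int_r^1s\psi(s)\,ds .
\]
Then $\Theta\in C^3(\R^n)$, $\Theta>0$ in $B_1$, and
\begin{gather}
 U_iU_j=\Theta_{ij}+\psi\,\delta_{ij},\label{eq:Theta}\\
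 T_{ij}:=\tfrac12\bigl(|\nabla U|^2-\lambda U^2+2\lambda U\bigr)\delta_{ij}-U_iU_j
 =\Delta\Theta\,\delta_{ij}-\Theta_{ij}.\label{eq:T}
\end{gather}
The first identity follows from $\Theta_i=-\psi y_i$. In the second, the two
expressions are divergence free by \eqref{eq:U}, differ by a function times
$\delta_{ij}$ by \eqref{eq:Theta}, and vanish outside $B_1$. Hence they agree.

For a symmetric tensor $h\in H^1(B_1)$ and $v\in H^1_0(B_1)$, define
\begin{equation}\label{eq:D}
 \D(h,v)=\int_{B_1}\Bigl(\frac14\Theta|\nabla h|^2-\frac12|h\nabla U|^2
 +2h(\nabla U,\nabla v)-|\nabla v|^2+\lambda v^2\Bigr)dy .
\end{equation}
We also put
\[
 v_h(y)=\tfrac12h_{ij}(y/2)\,y_iU_j(y),\qquad q(h)=\D(h,v_h),\qquad
 [h]=\Bigl\|\nabla h-\fint_{B_1}\nabla h\Bigr\|_{L^2(B_1)} .
\]
Thus $v_h$ is the first-order change in $U$ when the length of $y$ is measured
with $g_E+h$ at the midpoint $y/2$. If $h$ is TT, the vector field $h(y/2)y$ is
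divergence free. Its flux through every sphere vanishes, so $v_h\in\V$.

\begin{lemma}\label{lem:gauge}
Let $h,k\in H^1(B_1)$ be TT, let $a$ be TT with affine components, and let
$v\in H_0^1(B_1)$. Then $\D(h+a,v+v_a)=\D(h,v)$. Moreover,
\begin{equation}\label{eq:qcont}
 |q(h+k)-q(h)|\le C\,[k]\,([h]+[k]).
\end{equation}
\end{lemma}

For complex tensors we set $q(h_1+ih_2)=q(h_1)+q(h_2)$.

\begin{lemma}\label{lem:waves}
Let $\xi\in\R^n$ and let $H$ be a complex symmetric matrix with $\tr H=0$ and
$H\xi=0$. With $G(s)=\cos s-1+s^2/2$, we have
\[
 q(He^{i\xi\cdot y})=\int_{B_1}|H\nabla U|^2\,G(\xi\cdot y/2)\,dy
 \ge c\,|H|^2\min\{|\xi|^4,|\xi|^2\}.
\]
\end{lemma}

Both lemmas are proved in Appendix~\ref{app}.

\subsection{Some known results for later use}

Ricci flows are smooth, but not necessarily complete.

\begin{enumerate}
\item[(F1)] \emph{Shrinking balls} \cite[Lemma 2.2]{ST}. There is
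$\beta=\beta(n)$ such that, if $B_{g(0)}(x,R)$ is relatively compact and
$|\Rm|\le1/t$ on it, then $B_{g(t)}(x,R-\beta\sqrt t)\subset B_{g(0)}(x,R)$.

\item[(F2)] \emph{Local existence} (\cite[Corollaire IV.1.2]{Hochard} and
\cite{Shi}; see also \cite[Sections 2 and 3]{ChengPL}). If $|\Rm|\le R^{-2}$ on
$(N,g)$, then a Ricci flow starting from $g$ exists on
$\{x:B_g(x,R)\Subset N\}\times[0,cR^2]$ and satisfies $|\Rm|\le CR^{-2}$.

\item[(F3)] \emph{Injectivity radius} \cite{CGT}. If $B(x,4R)$ is relatively
compact, $|\Rm|\le R^{-2}$ on it, and $|B(x,R)|\ge\kappa R^n$, then
$\inj(x)\ge c(n,\kappa)R$.

\item[(F4)] \emph{Quantitative isoperimetry} (Fusco--Julin \cite{FJ}). Let
$E\subset\R^n$ have finite perimeter $P(E)$ and outer normal $\nu$, and let
$|E|=|B_\varrho|$. Then there is a ball $B=B(z,\varrho)$ such that
\[
 \varrho^{-n-1}|E\triangle B|^2
 +\int_{\partial^*E}\Bigl|\nu-\frac{y-z}{|y-z|}\Bigr|^2
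 \le C\,\bigl(P(E)-P(B)\bigr).
\]
\end{enumerate}

\section{Expansion of the Nash quotient and linearized rigidity}\label{sec:linear}

\subsection{The second-order expansion}

\begin{lemma}\label{lem:expansion}
Let $\ep\downarrow0$ along a sequence. Let $g_\ep$ be metrics on $\overline{B_2}$
such that $(g_\ep-g_E)/\ep\to h$ in $C^2$, with $h$ TT, and
$S_{g_\ep}/\ep^2\to\rho$ uniformly. Let $w_\ep\ge0$ be Lipschitz functions
supported in $B_2$ such that $(w_\ep-U)/\ep\to v\in\V$ in $H^1(B_2)$ and
$\int_{|y|>1}w_\ep\,dy=o(\ep^2)$. Then $\m(g_\ep,w_\ep)=\m_E+o(\ep)$ and
\[
 J(g_\ep,w_\ep)=J_E-\ep^2\Bigl(\int\Theta\rho\,dy+\D(h,v)\Bigr)+o(\ep^2).
\]
\end{lemma}

\begin{proof}
Write the matrix $g_\ep$ as $\exp(\ep k)$, where $k=k_\ep\to h$ in $C^2$. Since
$\tr k\to0$,
\begin{align*}
 \sqrt{\det g_\ep}&=1+\tfrac\ep2\tr k+o(\ep^2),\\
 \sqrt{\det g_\ep}\;g_\ep^{-1}
 &=\bigl(1+\tfrac\ep2\tr k\bigr)\mathrm{Id}-\ep k+\tfrac{\ep^2}2h^2+o(\ep^2).
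\end{align*}
By \eqref{eq:U}, the part of $J(g_E,w_\ep)$ that is linear in $w_\ep-U$ equals
$2\lambda\int_{|y|>1}w_\ep=o(\ep^2)$. Hence
\begin{align*}
 J(g_\ep,w_\ep)-J_E={}&\ep\int T_{ij}k_{ij}\\
 &+\ep^2\int\Bigl(\tfrac12|h\nabla U|^2-2h(\nabla U,\nabla v)
 +|\nabla v|^2-\lambda v^2\Bigr)+o(\ep^2).
\end{align*}
By \eqref{eq:T}, $\int T_{ij}k_{ij}=-\int\Theta S'(k)$.

A metric of determinant one has
$S=-\partial_i\partial_jg^{ij}+g^{ij}\Gamma^m_{il}\Gamma^l_{jm}$. For
$g=\exp(\ep h)$ with $h$ TT, the coefficients of $\ep^2$ in these two terms are
\[
 -\tfrac12\partial_lh_{im}\partial_mh_{il}\qquad\text{and}\qquad
 -\tfrac14|\nabla h|^2+\tfrac12\partial_lh_{im}\partial_mh_{il}.
\]
As $k\to h$ in $C^2$, it follows that
$S_{g_\ep}=\ep S'(k)-\frac14\ep^2|\nabla h|^2+o(\ep^2)$. This gives the expansion
of $J$. The first-order changes of $\int w^2$ and $\int w$ vanish because
$\tr h=0$ and $v\in\V$. That of $\int|\nabla w|^2$ then vanishes by the expansion
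of $J$.
\end{proof}

\begin{lemma}\label{lem:quadratic}
Let $H$ be a TT tensor whose components are homogeneous quadratic polynomials. If
$\D(H,v)\le0$ for all $v\in\V$, then $\Rm'(H)=0$.
\end{lemma}

\begin{proof}
Suppose that $\Rm'(H)\ne0$. Since $S'(H)=0$, we have $n\ge3$, and
$\hat g=g_E+H$ has scalar curvature $O(|y|^2)$. By the Cauchy--Kovalevskaya
theorem, the equation $\frac{4(n-1)}{n-2}\Delta_{\hat g}u=S_{\hat g}u$ has an
analytic solution near $0$ with $u=1$ and $\partial_nu=0$ on $\{y_n=0\}$. A
leading term of $u-1$ of degree less than four would be harmonic with zero Cauchy
data, so $u=1+O(|y|^4)$. Thus $g=u^{4/(n-2)}\hat g=g_E+H+O(|y|^4)$ is scalar
flat, and $\Rm_g(0)=\Rm'(H)\ne0$.

Take $\Phi$, $\gamma$, $w_t$ from Theorem~\ref{thm:CL}, and dilate the
coordinates and the metric by the factor $t^{-1/2}$. The metric becomes
$g_E+tH+O(t^2)$. Its normal coordinates become $\Psi_t(y)=y+tX(y)+o(t)$, where
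$X^k=\frac16\Gamma^k_{ij}y_iy_j$ and $\Gamma$ denotes the linearized Christoffel
symbols of $H$. In particular $X\cdot y=\frac16H_{ij}y_iy_j$, so
$X\cdot\nabla U=\frac43v_H\in\V$. Now $w_t=(U+t\Phi)\circ\Psi_t$ satisfies
\[
 (w_t-U)/t\to v:=\Phi+\tfrac43v_H\ \text{ in }H^1,\qquad
 \int_{|y|>1}w_t=O(t^3).
\]
Lemma~\ref{lem:expansion} and \eqref{eq:QJ} give
$\D(H,v)=\gamma\|\nabla U\|_2^2>0$, a contradiction.
\end{proof}

\subsection{Rigidity for rough perturbations}

Write $h_{x,r}(y)=h(x+ry)$.

\begin{proposition}\label{prop:linear}
Let $h\in H^1_{\rm loc}(\R^n)$ be TT and let $\rho\ge0$ be a Radon measure.
Suppose that
\begin{equation}\label{eq:linear}
 r^{2-n}\int\Theta\Bigl(\frac{z-x}r\Bigr)d\rho(z)+\D(h_{x,r},v)\le0
 \qquad(x\in\R^n,\ 0<r\le1,\ v\in\V).
\end{equation}
Then $\rho=0$ and $\Rm'(h)=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\rho=0$ and $h\in H^2_{\rm loc}$.} Fix $\chi\in C_c^\infty(\R^n)$.
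Write $\chi h=k+e$, where the Fourier transform $\hat k(\xi)$ is the orthogonal
projection of $\widehat{\chi h}(\xi)$ onto the trace-free symmetric matrices that
annihilate $\xi$. Then $k\in H^1(\R^n)$ is real and TT. Also
$|\xi||\hat e|\le C|\widehat{\chi h}\,\xi|$ and $\dv(\chi h)=h\nabla\chi\in H^1$,
so $e\in H^2(\R^n)$. Put
\[
 K_r^2=\int\min\{|r\xi|^4,|r\xi|^2\}\,|\hat k(\xi)|^2d\xi .
\]
The Fourier transform of the $H^1(B_1)$-valued map $x\mapsto k_{x,r}$ is
$\hat k(\xi)e^{ir\xi\cdot y}$. By Plancherel's theorem and
Lemma~\ref{lem:waves},
\begin{equation}\label{eq:planch}
 \int q(k_{x,r})\,dx\ge cK_r^2,\qquad \int[k_{x,r}]^2dx\le CK_r^2 .
\end{equation}

The tensor $d_x=\chi(x)h_{x,r}-k_{x,r}$ is TT on $B_1$. With $z=x+ry$,
\[
 \nabla d_x(y)=r\bigl(\chi(x)-\chi(z)\bigr)\nabla h(z)+rf(z),\qquad
 f=\nabla e-\nabla\chi\otimes h\in H^1(\R^n).
\]
We bound the first term directly and the second by the Poincar\'e inequality.
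This gives $\int[d_x]^2dx\le C'r^4$, where $C'$ denotes constants depending on
$h$ and $\chi$ but not on $r$. By \eqref{eq:qcont} and \eqref{eq:planch},
\[
 \int\chi(x)^2q(h_{x,r})\,dx=\int q(k_{x,r}+d_x)\,dx\ge\tfrac c2K_r^2-C'r^4 .
\]
Now take $v=v_{h_{x,r}}$ in \eqref{eq:linear}, multiply by $\chi(x)^2$, and
integrate:
\[
 r^2\iint\chi(z-ry)^2\,\Theta(y)\,dy\,d\rho(z)+\tfrac c2K_r^2\le C'r^4 .
\]
Dividing by $r^2$ and letting $r\to0$ gives $\int\chi^2d\rho=0$. Dividing by
$r^4$ and using Fatou's lemma gives $k\in H^2$. Hence $\chi h\in H^2$.

\emph{Step 2: $\Rm'(h)=0$.} Let $x$ be a Lebesgue point of $\nabla^2h$ in the
$L^2$ sense, and put $H(y)=\frac12\partial_i\partial_jh(x)y_iy_j$. This tensor is
TT. Let $a_r$ be the affine tensor with the same mean and mean gradient on $B_1$
as $h_{x,r}-r^2H$. It is TT as well, and $r^{-2}(h_{x,r}-a_r)\to H$ in $H^1(B_1)$
by the Poincar\'e inequality. For $v\in\V$, Lemma~\ref{lem:gauge} and
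\eqref{eq:linear} give
\[
 \D\bigl(r^{-2}(h_{x,r}-a_r),v\bigr)=r^{-4}\D(h_{x,r},v_{a_r}+r^2v)\le0 .
\]
Thus $\D(H,v)\le0$, and $\Rm'(h)(x)=\Rm'(H)=0$ by Lemma~\ref{lem:quadratic}.
\end{proof}

\section{Construction of the Ricci flow}\label{sec:flow}

\subsection{Flows with small curvature}

For a Ricci flow put $\E=t^2|\Rm|^2+t|S|$. This quantity is invariant under
parabolic rescaling. An \emph{$\eta$-flow} is a Ricci flow on $N\times[0,1]$ with
$\E\le\eta$. We always assume that $\eta>0$ is small in terms of $n$, and we write
\[
 \ep=\sqrt\eta,\qquad t_*=\eta^6,\qquad \bar g=g(1),\qquad
 \B(Z,R)=B_{\bar g}(Z,R).
\]
The flow equation and Shi's local estimates \cite{Shi} give
\begin{equation}\label{eq:shi}
 t^{C\ep}\bar g\le g(t)\le t^{-C\ep}\bar g,\qquad
 t^\eta d\mu_1\le d\mu_t\le t^{-\eta}d\mu_1,\qquad
 |\nabla^k\Rm|\le C_k\ep\,t^{-1-k/2}
\end{equation}
at all $x$ with $\B(x,1)\Subset N$. Since $|\partial_t\Gamma|\le C|\nabla\Ric|$,
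the connections satisfy $|\Gamma(t)-\Gamma(1)|_{\bar g}\le C\ep\,t^{-1/2-C\ep}$.

Suppose that $L\ge1$ and $\B(Z,L+2)\Subset N$. Smoothing a function of the
$\bar g$-distance to $Z$ by Riemannian convolution \cite{GW} at scale $1/10$
gives a cutoff $\phi:N\to[0,1]$ with $\phi=1$ on $Z$ and support in $\B(Z,L)$.
Its gradient and Hessian with respect to $\bar g$ are bounded by $C/L$. Therefore
\begin{equation}\label{eq:cutoff}
 |\nabla\phi|_{g(t)}\le Ct^{-C\ep},\qquad
 |\nabla\phi|_{g(t)}^2+|\Delta_{g(t)}\phi|\le CL^{-1}t^{-2/3}.
\end{equation}
All cutoffs below are of this type and do not depend on $t$.

\begin{lemma}\label{lem:lower}
Consider an $\eta$-flow with $\B(p,L+2)\Subset N$ and $S(\cdot,0)\ge-\kappa$,
where $L\ge1$ and $\kappa\ge0$. Then $S(p,t)\ge-\kappa-C\eta L^{-6}$ for all $t$.
\end{lemma}

\begin{proof}
The function $f=-S-\kappa$ satisfies $(\partial_t-\Delta)f\le0$, $f\le\eta/t$, and
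$f(\cdot,0)\le0$. Let $\phi$ be the cutoff for $Z=\{p\}$ and put
$F(t)=\max(\phi^{12}f)_+$. At a positive maximum,
\[
 \partial_t(\phi^{12}f)
 \le f\bigl(2\phi^{-12}|\nabla\phi^{12}|^2-\Delta\phi^{12}\bigr)
 \le CL^{-1}t^{-2/3}\phi^{10}f\le CL^{-1}\eta^{1/6}t^{-5/6}F^{5/6}.
\]
Since $F(0)=0$, integration gives $F^{1/6}\le CL^{-1}\eta^{1/6}$.
\end{proof}

\begin{lemma}\label{lem:integral}
Consider an $\eta$-flow with $\B(p,R+3)\Subset N$ and $S\ge-\eta$ on
$\B(p,R+1)\times[0,1]$. Put $V=|\B(p,R+1)|_{\bar g}$. Then
\begin{equation}\label{eq:integral}
 \sup_{0<t\le1}t^\eta\int_{\B(p,R)}|S|\,d\mu_t
 +\int_0^1t^\eta\int_{\B(p,R)}|\Ric|^2d\mu_t\,dt\le C\eta V .
\end{equation}
If $w\ge0$ vanishes outside $\B(p,R)$ and $w+|\nabla w|_{\bar g}\le\Lambda$, then
\begin{equation}\label{eq:crude}
 |\m(g(s),w)-\m(g(0),w)|\le C(n,\Lambda)\,\ep\,V s^{1/3}\qquad(0\le s\le1).
\end{equation}
\end{lemma}

\begin{proof}
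Take the cutoff for $Z=\B(p,R)$ with $L=1$, and put
$F(t)=\int\phi^{12}(S+\eta)\,d\mu_t$. The integral of $S+\eta$ over the support of
$\phi$ is at most $2\eta Vt^{-2}$. We use
$\partial_tS=\Delta S+2|\Ric|^2$, the bound
$\Delta\phi^{12}\ge-Ct^{-2/3}\phi^{11}$, and H\"older's inequality to get
\[
 F'\ge2\int\phi^{12}|\Ric|^2d\mu_t-Ct^{-5/6}F^{11/12}(\eta V)^{1/12}-\frac\eta tF .
\]
So $F_1=t^\eta F+\eta V$ satisfies
\[
 F_1'\ge2t^\eta\int\phi^{12}|\Ric|^2d\mu_t-Ct^{-5/6}F_1,\qquad F_1(1)\le3\eta V .
\]
Gronwall's inequality, applied backward from $t=1$, gives \eqref{eq:integral}.
Next,
\[
 \Bigl|\frac d{dt}\m(g(t),w)\Bigr|
 \le C(n,\Lambda)\,t^{-C\ep}\int_{\B(p,R)}|\Ric|\,d\mu_t .
\]
Now \eqref{eq:crude} follows from \eqref{eq:integral} and the Cauchy--Schwarz
inequality in space and time.
\end{proof}

\begin{lemma}\label{lem:inj}
For every $A\ge1$ there are $L_A,\eta_A>0$ with the following property. If an
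$\eta$-flow has $\eta\le\eta_A$, $\B(p,L_A)\Subset N$, $S(\cdot,0)\ge-\eta/2$, and
$\dN(N,g(0))\le1/2$, then $\inj_{\bar g}(p)\ge A$.
\end{lemma}

\begin{proof}
Fix $R\ge1$ and put $w=(1-d_{\bar g}(p,\cdot)/R)_+$. If $L_A\ge4R+C$,
Lemma~\ref{lem:lower} allows us to apply Lemma~\ref{lem:integral}. If $\ep R^2$ is
small, volume comparison for $\bar g$ and \eqref{eq:crude} give
\[
 \int|\nabla w|^2d\mu_0\le2VR^{-2},\qquad \int w\,d\mu_0\le2V,\qquad
 \int w^2d\mu_0\ge cV .
\]
The Nash inequality yields $V\ge cR^n$. By volume comparison and (F3),
$\inj_{\bar g}(p)\ge cR$, with $c$ independent of $R$. Choose $R$ large.
\end{proof}

\begin{lemma}\label{lem:chart}
Consider an $\eta$-flow with $\B(p,2R+10)\Subset N$ and $S\ge-\eta$ on this ball
for all $t$. Suppose that $\|\bar g-g_E\|_{C^4(B_{R+2})}\le\Lambda\ep$ in a chart
centered at $p$. If $\eta$ is small in terms of $n,R,\Lambda$, then
$k(t)=g(t)-g_E$ satisfies, for $t_*\le t\le1$,
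\begin{gather}
 \|k(t)\|_{L^\infty}\le C\ep|\log\eta|,\qquad
 \|k(t)\|_{H^1}^2+\|S(t)\|_{L^1}\le C\eta,\label{eq:chart1}\\
 \int_{t_*}^1\bigl(\|k\|_{H^2}^2+\|\Ric\|_{L^2}^2+\|\partial S\|_{L^1}\bigr)dt
 \le C\eta .\label{eq:chart2}
\end{gather}
Here the norms are Euclidean norms on $B_R$, and $C=C(n,R,\Lambda)$.
\end{lemma}

\begin{proof}
For $t\ge t_*/2$ the factors $t^{\pm C\ep}$ are close to $1$. Integrating the flow
equation backward from $t=1$ and using \eqref{eq:shi}, we obtain
$|k|\le C\ep|\log\eta|$ and $|\partial^jk|\le C\ep\,t^{-j/2}$ for $1\le j\le4$.
The bounds for $S$ and $\Ric$ follow from \eqref{eq:integral}, and they hold on
$B_{R+1}\times[t_*/2,1]$.

For $y\in B_R$ let $\mathcal P=B(y,\sqrt t)\times[t/2,t]$. After $\mathcal P$ is
rescaled to unit size, the equations
\[
 (\partial_t-\Delta)\Ric=\Rm*\Ric,\qquad(\partial_t-\Delta)S=2|\Ric|^2
\]
are linear parabolic equations for $\Ric$ and $S$ with uniformly Lipschitz
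coefficients. Interior estimates give
\[
 t^2|\partial^2\Ric|^2(y,t)\le C\fint_{\mathcal P}|\Ric|^2,\qquad
 |\partial S|(y,t)\le C\fint_{\mathcal P}\bigl(t^{-1/2}|S|+t^{1/2}|\Ric|^2\bigr).
\]
Put $\omega(t)^2=t^{-1}\int_{t/2}^t\|\Ric\|^2_{L^2(B_{R+1})}ds$, so that
$\int_{t_*}^1\omega^2dt\le C\eta$. Integrating over $y$ and using
$\partial_tk=-2\Ric$, we get
\[
 \|\partial S(t)\|_{L^1}\le C\eta t^{-1/2}+C\omega(t)^2,\qquad
 \|\partial^2k(t)\|_{L^2}\le C\ep+C\int_t^1\frac{\omega(s)}s\,ds .
\]
Also $\|k(t)\|_{L^2}\le C\ep$. Hardy's inequality now gives \eqref{eq:chart2}. The
$H^1$ bound follows from the embedding
\begin{equation}\label{eq:embedding}
 L^2(I;H^2(B_R))\cap H^1(I;L^2(B_R))\subset C(\overline I;H^1(B_R)),
\end{equation}
applied to the interval $I=(t_*,1)$.
\end{proof}

By \eqref{eq:shi} and the Jacobi equation, normal coordinates for $\bar g$ satisfy
$\|\bar g-g_E\|_{C^j(B_R)}\le C(n,j,R)\ep$ within the injectivity radius, once
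$\eta$ is small in terms of $R$. So Lemma~\ref{lem:chart} applies to them.

\subsection{The decay estimate}

\begin{proposition}\label{prop:decay}
There are $\eta_0,c_0,L_0>0$, depending only on $n$, with the following property.
If an $\eta$-flow has $\eta\le\eta_0$ and
\[
 B_{g(0)}(p,L_0)\Subset N,\qquad S(\cdot,0)\ge-c_0\eta,\qquad
 \dN(N,g(0))\le c_0\eta,
\]
then $\E(p,1)\le\eta/2$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of counterexamples with $\eta\to0$, $c_0\to0$ and
$L_0\to\infty$. We suppress the index and pass to subsequences freely.

\emph{Step 1: the linearized flow.} By (F1), $\B(p,L_0/2)\Subset N$. By
Lemma~\ref{lem:lower}, $S\ge-o(\eta)$ on $\B(p,L_0/4)\times[0,1]$. By
Lemma~\ref{lem:inj}, $\inj_{\bar g}(p)\to\infty$. In normal coordinates for
$\bar g$ at $p$,
\[
 \ep^{-1}(g(t)-g_E)\to h(t),\qquad \eta^{-1}S\to\rho
 \qquad\text{in }C^\infty_{\rm loc}(\R^n\times(0,1]).
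\]
The first limit follows from \eqref{eq:shi}. The second follows from interior
estimates for $(\partial_t-\Delta)(S/\eta)=2|\Ric|^2/\eta$. With
$\mathcal R=\Rm'(h)$, we have
\begin{gather*}
 \partial_th=-2\Ric'(h),\qquad S'(h)=0,\qquad
 (\partial_t-\Delta)\rho=2|\Ric'(h)|^2,\qquad\rho\ge0,\\
 t^2|\mathcal R|^2+t\rho\le1,\qquad (|\mathcal R|^2+\rho)(0,1)\ge\tfrac12 .
\end{gather*}

We next arrange that $h$ is TT. Solve
$\Delta X_1=\frac12\nabla\tr h(1)-\dv h(1)$ on $\R^n$. Then
$\tilde h=h(1)+\mathcal L_{X_1}g_E$ satisfies
$\dv\tilde h=\frac12\nabla\tr\tilde h$, so
$\Delta\tr\tilde h=-2S'(\tilde h)=0$. Choose a harmonic function $\varphi$ with
$2\partial_1\varphi=-\tr\tilde h$, by integrating in $y_1$ and adding a suitable
function of $y_2,\dots,y_n$. For $X=X_1+\varphi e_1$, the tensor
$h(1)+\mathcal L_Xg_E$ is TT, and we may assume $X(0)=0$. Compose the charts with
$y\mapsto y+\ep X(y)$, on balls that exhaust $\R^n$. This adds $\mathcal L_Xg_E$
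to $h$ and changes neither $\mathcal R$ nor $\rho$.

Since $S'(h)=0$, the linearized Bianchi identity shows that $\Ric'(h)$ is TT.
Hence $h(t)$ is now TT for all $t$, and $\partial_th=\Delta h$. By
Lemma~\ref{lem:chart}, Fatou's lemma and \eqref{eq:embedding}, $h(t)$ converges in
$H^1_{\rm loc}$ to a TT tensor $h_0$ as $t\downarrow0$. By \eqref{eq:chart1},
$\rho(t)$ is bounded in $L^1_{\rm loc}$. Let $\rho_0$ be any subsequential limit of
the measures $\rho(t)\,dy$ as $t\downarrow0$.

\emph{Step 2: the pair $(h_0,\rho_0)$ satisfies \eqref{eq:linear}.} We may assume
that $v\in\V\cap C_c^\infty(B_1)$. We treat $x=0$, $r=1$. In general, the same
argument applies to $r^{-2}g(t)$ in the coordinates $(y-x)/r$. Constants in this
step may depend on $x$, $r$, $v$ and $X$.

Put $w=U+\ep v$, which is nonnegative for small $\ep$, and $k=g(t)-g_E$. For
$t\ge t_*$,
\[
 \frac d{dt}J(g(t),w)
 =-2\int T_{ij}\Ric_{ij}dy+O\Bigl(\int_{B_1}(\ep+|k|)|\Ric|\,dy\Bigr).
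\]
The Bianchi identity reads
$\partial_i(g^{il}\Ric_{lj})=\frac12\partial_jS+O(|\partial k||\Ric|)$. Together
with \eqref{eq:T} and integration by parts, it gives
\[
 \int T_{ij}\Ric_{ij}dy=\frac12\int S\,\Delta\Theta\,dy
 +O\Bigl(\int_{B_1}(|k|+|\partial k|)|\Ric|\,dy\Bigr).
\]
By \eqref{eq:chart1}, $|\frac d{dt}J|\le C\eta+C\ep\|\Ric\|_{L^2}$ on $[t_*,1]$. On
$[0,t_*]$ the change in $J$ is $O(\ep\eta^2)$ by \eqref{eq:crude}. Using
\eqref{eq:chart2}, we obtain for each fixed $\tau\in(0,1]$
\begin{equation}\label{eq:transfer}
 |J(g(\tau),w)-J(g(0),w)|\le C\eta\sqrt\tau+o(\eta),
\end{equation}
where $C$ does not depend on $\tau$.

Lemma~\ref{lem:expansion} applies to $g(\tau)$. With \eqref{eq:crude} it gives
$|\m(g(0),w)-\m_E|\le C\ep\tau^{1/3}+o(\ep)$. Since $\tau$ is arbitrary,
$\m(g(0),w)=\m_E+o(\ep)$. The Nash inequality for $g(0)$ and \eqref{eq:QJ} now give
$J(g(0),w)\ge J_E-o(\eta)$. By \eqref{eq:transfer} and Lemma~\ref{lem:expansion},
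\[
 \int\Theta\rho(\tau)\,dy+\D(h(\tau),v)\le C\sqrt\tau .
\]
Letting $\tau\downarrow0$ proves the claim.

\emph{Step 3: conclusion.} By Proposition~\ref{prop:linear}, both $\mathcal R(t)$
and $\rho(t)$ tend to zero as distributions when $t\downarrow0$. Any solution $f$
of the heat equation on $\R^n\times(0,1]$ with this property and with $|f|\le1/t$
vanishes. Indeed, for $\zeta\in C_c^\infty(\R^n)$ we have
$|\partial_t^j(f*\zeta)|=|f*\Delta^j\zeta|\le C_\zeta/t$ for $j=0,1,2$. Two
integrations from $t=1$ show that $f*\zeta$ is bounded. It has zero initial
values, so it vanishes.

This applies first to $\mathcal R$, and then to $\rho$. Thus $\mathcal R=0$ and
$\rho=0$, contradicting the lower bound at $(0,1)$.
\end{proof}

\subsection{Existence on a uniform time interval}

\begin{proposition}\label{prop:existence}
For every $A\ge1$ there is $c_A>0$ with the following property. If $Z$ is a
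compact set of $(\delta,r)$-regular points and $\delta\le c_A$, then there is a
Ricci flow on $B_g(Z,r/8)\times[0,c_Ar^2]$ with $g(0)=g$ and
$\E\le C(\delta+tr^{-2})$. Moreover, $\inj_{g(t)}\ge A\sqrt t$ on $B_g(Z,r/16)$.
\end{proposition}

\begin{proof}
Normalize $r=1$ and put $N_s=B_g(Z,s)$. Then $N_{3/4}\Subset M$, and for
$x\in N_{1/2}$ the ball $B_g(x,1/2)$ lies in a unit ball centered on $Z$.

Suppose that a flow starting from $g$ has $\E\le\eta_0$ on $N_s\times[0,T]$, where
$s\le1/2$. We claim that, for every integer $m\ge0$ with $2mL_0\sqrt T<s$,
\begin{equation}\label{eq:iterate}
 \E\le\max\{2^{-m}\eta_0,(\delta+T)/c_0\}
 \quad\text{on }N_{s-2mL_0\sqrt T}\times[0,T].
\end{equation}
This is trivial if $\delta+T>c_0\eta_0$. Otherwise it follows by induction on $m$:
at a point $(x,t)$, apply Proposition~\ref{prop:decay} to the flow
$t^{-1}g(t\,\cdot)$ on $B_g(x,2L_0\sqrt t)$.

Fix $m=m(n)$ large and put $\eta_1=2^{-m}\eta_0$. If $\delta+T\le c_0\eta_1$, then
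\eqref{eq:iterate} gives $|\Rm|\le\sqrt{\eta_1}/T$ at time $T$. By (F2) and (F1),
the flow extends to $N_{s-L_1\sqrt T}\times[0,2T]$ for some $L_1=L_1(n)$, with
$\E\le C\sqrt{\eta_1}\le\eta_0$ on $[T,2T]$. The extension is smooth at time $T$,
since the equation determines all time derivatives.

By (F2), there is a flow with $\E\le\eta_0$ on $N_{1/2}\times[0,2^{-j}c_A]$ for
some large $j$. Extend it $j$ times. The total loss of radius is at most
$3L_1\sqrt{c_A}$, which is at most $1/4$ if $c_A$ is small. We obtain a flow on
$N_{1/4}\times[0,c_A]$ with $\E\le\eta_0$. Now \eqref{eq:iterate}, with $s=1/4$,
$T=t$ and $m=\lfloor(16L_0\sqrt t)^{-1}\rfloor$, gives $\E\le C(\delta+t)$ on
$N_{1/8}$. After decreasing $c_A$, the bound on the injectivity radius follows
from (F1) and Lemma~\ref{lem:inj}, applied to $t^{-1}g(t\,\cdot)$ on
$B_g(x,1/16)$.
\end{proof}

\section{From the Ricci flow to the isoperimetric inequality}\label{sec:iso}

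Put $\alpha=(n-1)/n$. The goal of this section is the following statement, which
does not involve the Nash inequality.

\begin{proposition}\label{prop:iso}
There are $A\ge10$ and $\eta_2>0$, depending only on $n$, with the following
property. Consider an $\eta$-flow with $\eta\le\eta_2$ and a smooth open set
$\Omega$ with $|\Omega|_{g(0)}=1$ and $\B(\Omega,10A)\Subset N$. Suppose that
$S\ge-\eta$ and $\inj_{g(t)}\ge A\sqrt t$ on $\B(\Omega,10A)$ for all $t$. Then
$|\partial\Omega|_{g(0)}\ge(1-C\eta)I_n$.
\end{proposition}

\subsection{The inequality in a chart}

\begin{lemma}\label{lem:static}
Let $g=g_E+k$ be a smooth metric on $\overline{B_{3R}}$. Suppose that the vector
field $Y=\dv k-\nabla\tr k$ can be written as $Y_1+Y_2$, with $Y_1$ smooth and
\[
 \|k\|_{H^1}^2+\|Y_1\|_\infty^2+\|\dv Y_1\|_\infty+\|Y_2\|_{L^1}\le\eta .
\]
If $\|k\|_\infty$ is small in terms of $n,R,\kappa$, then every set $E\subset B_R$
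of finite perimeter with $|E|\ge\kappa>0$ satisfies
$P_g(E)\ge I_n|E|_g^\alpha-C(n,R,\kappa)\eta$.
\end{lemma}

\begin{proof}
Constants may depend on $R$ and $\kappa$. We may assume that
$P_g(E)\le I_n|E|_g^\alpha$. Then the Euclidean deficit $D=P(E)-I_n|E|^\alpha$ is
at most $C\|k\|_\infty$. The ball $B=B(z,\varrho)$ of (F4) therefore meets $E$, so
it lies in $B_{3R}$. Put $X=(y-z)/\varrho$, $s=|X|$ and $\mathbf n=X/s$.

First we show that
\begin{equation}\label{eq:nuX}
 \int_{\partial^*E}|\nu-X|^2\le CD .
\end{equation}
Since $|E|=|B|$ and $\dv\mathbf n=(n-1)/(\varrho s)$, the divergence theorem and
(F4) give
\[
 \frac{n-1}\varrho\int_{E\triangle B}|1-s^{-1}|
 =P(B)-\int_{\partial^*E}\mathbf n\cdot\nu
 \le\frac12\int_{\partial^*E}|\nu-\mathbf n|^2\le CD .
\]
The divergence of $(s-1)^2\mathbf n$ is bounded by $C|1-s^{-1}|$ and has integral
zero over $B$. Hence
\[
 \int_{\partial^*E}(s-1)^2
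 \le\int_{\partial^*E}(s-1)^2\,\mathbf n\cdot\nu+CD\le CD .
\]
As $|X-\mathbf n|=|s-1|$, this proves \eqref{eq:nuX}. Next, the inequality
$1\le2\nu\cdot X+|\nu-X|^2$ gives
\begin{equation}\label{eq:trace}
 \int_{\partial^*E}|k|^2\le2\int_E\dv(|k|^2X)+C\|k\|_\infty^2D
 \le C\eta+C\|k\|_\infty^2D .
\end{equation}

Put $\pi=(\tr k)g_E-k$. The area element of $\partial^*E$ with respect to $g$ is
$1+\frac12\pi(\nu,\nu)+O(|k|^2)$ times the Euclidean one. By \eqref{eq:nuX},
\eqref{eq:trace} and Young's inequality,
\begin{align*}
 P_g(E)&\ge P(E)+\frac12\int_{\partial^*E}\pi(X,\nu)-\frac D2-C\eta\\
 &=I_n|E|^\alpha+\frac D2+\frac{n-1}{2\varrho}\int_E\tr k
 -\frac12\int_EY\cdot X-C\eta .
\end{align*}
By concavity of $V\mapsto V^\alpha$,
\[
 I_n|E|_g^\alpha\le I_n|E|^\alpha+\frac{n-1}{2\varrho}\int_E\tr k+C\eta .
\]
Finally, $\int_BY_1\cdot X=\frac\varrho2\int_B(1-s^2)\dv Y_1=O(\eta)$, and
$|E\triangle B|\le C\sqrt D$ by (F4). Thus
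$|\int_EY\cdot X|\le C\eta+C\sqrt{\eta D}\le C\eta+D$. Combining these
inequalities proves the lemma.
\end{proof}

\subsection{The inequality at a small positive time}

\begin{lemma}\label{lem:positive}
In the setting of Proposition~\ref{prop:iso}, with $A$ large and $\eta_2$ small,
every set $E\subset\B(\Omega,2)$ of finite perimeter with $\frac12\le|E|\le2$
satisfies $P(E)\ge(1-C\eta)I_n|E|^\alpha$. Here volume and perimeter refer to
$g(t_*)$.
\end{lemma}

\begin{proof}
Put $V=|E|$ and $\iota=P(E)/V^\alpha$. We may assume that $\iota\le I_n$.

For fixed $A$, the metric $g(t_*)$ is $(1+o(1))$-bi-Lipschitz to $g_E$ on
$\bar g$-normal balls of radius $A$ as $\eta\to0$. For $1\le\ell\le A$, take a
partition of unity $\phi_j$ near the closure of $\B(\Omega,2)$, subordinate to
balls $\B(x_j,\ell/2)$ with $x_j\in\B(\Omega,2)$, such that
$\sum|\nabla\phi_j|\le C/\ell$. For $F\subset E$, the sharp Euclidean $L^1$ Sobolev
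inequality gives
\begin{equation}\label{eq:partition}
 I_n|F|^\alpha\le I_n\sum_j\|\phi_j\mathbf 1_F\|_{1/\alpha}
 \le(1+o(1))\bigl(P(F)+C|F|/\ell\bigr).
\end{equation}
Take $\ell=1$ and $F=E$. By H\"older's inequality,
$V\le C\max_j|E\cap\B(x_j,\frac12)|^{1/n}$. So there is $x\in\B(\Omega,2)$ such
that the sets $E_s=E\cap B_{g(t_*)}(x,s)$ satisfy $|E_1|\ge c_1$, where
$c_1=c_1(n)\in(0,1)$. Define $\sigma>0$ by $1-2\sigma=(1-c_1/2)^{1/n}$, and put
$R_0=1+4n/(\sigma I_n)$. Choose $A\ge10R_0$ so large, and then $\eta_2$ so small,
that \eqref{eq:partition} with $\ell=A$ gives $P(F)\ge(1-\sigma)I_n|F|^\alpha$ for
all $F\subset E$.

We claim that $P(E_s)\le\iota|E_s|^\alpha$ for some $s\in[1,R_0]$. Suppose not, and
put $m(s)=|E\setminus E_s|$. For almost every $s$ we have
$P(E_s)+P(E\setminus E_s)\le P(E)-2m'$. Therefore
\begin{align*}
 -2m'&\ge(1-\sigma)I_nm^\alpha-\iota\bigl(V^\alpha-(V-m)^\alpha\bigr)\\
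 &\ge I_nm^\alpha\bigl(1-\sigma-(m/V)^{1/n}\bigr)\ge\sigma I_nm^\alpha .
\end{align*}
It follows that $m(R_0)=0$, so $s=R_0$ has the required property after all.

It now suffices to apply Lemma~\ref{lem:static} to this set $E_s$, in
$\bar g$-normal coordinates at $x$, with $R=2R_0$, $\kappa=c_1/2$, and $C\eta$ in
place of $\eta$. Put $k(t)=g(t)-g_E$ and $Y(t)=\dv k-\nabla\tr k$. The bounds for
$k(t_*)$ are in Lemma~\ref{lem:chart}. Take $Y_1=Y(1)$. Then $|Y_1|\le C\ep$ and
\[
 \dv Y_1=S'(k(1))=S_{\bar g}+O(\eta)=O(\eta).
\]
To estimate $Y_2=Y(t_*)-Y(1)$, put
$\tilde Y_j=g^{il}(\partial_lg_{ij}-\partial_jg_{il})$. Then
$|\tilde Y-Y|\le C|k||\partial k|$, and the Bianchi identity gives
\[
 \partial_t\tilde Y_j=\partial_jS+O(|\partial k||\Ric|).
\]
By \eqref{eq:chart1} and \eqref{eq:chart2}, $\|Y_2\|_{L^1}\le C\eta$.
\end{proof}

\subsection{Return to the initial time}

\begin{proof}[Proof of Proposition~\ref{prop:iso}]
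Put $P_0=|\partial\Omega|_{g(0)}$. We may assume that $P_0\le I_n$. Choose
$u_0\in C_c^\infty(\Omega)$ with
\[
 0\le u_0\le1,\qquad\int u_0^2\,d\mu_0\ge1-\eta,\qquad
 \int|\nabla u_0|\,d\mu_0\le P_0+\eta .
\]
Solve $\partial_tu=\Delta_{g(t)}u$ with $u(0)=u_0$ and zero boundary values, on a
smooth domain between $\B(\Omega,4)$ and $\B(\Omega,5)$. Then $0\le u\le1$, and
$\int u\,d\mu_t\le1+2\eta$ because $S\ge-\eta$.

The geometry of $g(t)$ is bounded at scale $\sqrt t$. For $x\in\B(\Omega,2)$,
interior estimates therefore bound $\sqrt t\,|\nabla u|(x,t)$ by a constant times
the mean of $u$ over $B_{g(t)}(x,\sqrt t/2)\times[t/2,t]$. Hence
\begin{equation}\label{eq:grad}
 \sup_{\B(\Omega,2)}|\nabla u|+\int_{\B(\Omega,2)}|\nabla u|\,d\mu_t\le Ct^{-1/2}.
\end{equation}

Let $\zeta$ and $\phi$ be the cutoffs for $\Omega$ and $\B(\Omega,1)$,
respectively, with $L=1$. Put $F(t)=\int\phi^{12}|\nabla u|\,d\mu_t$. Along the
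Ricci flow, $(\partial_t-\Delta)|\nabla u|^2=-2|\nabla^2u|^2$, so $|\nabla u|$ is a
weak subsolution of the heat equation. By \eqref{eq:cutoff}, \eqref{eq:grad} and
H\"older's inequality,
\[
 F'\le\eta F+Ct^{-2/3}\int\phi^{10}|\nabla u|\,d\mu_t\le Ct^{-5/6}(1+F).
\]
Since $t_*^{1/6}=\eta$, we get $F\le P_0+C\eta$ on $[0,t_*]$.

Consider a unit $\bar g$-ball centered in $\B(\Omega,1)$. Interpolating between
\eqref{eq:integral} and $|S|\le\eta/t$ gives
$\|S(t)\|_{L^n}\le C\eta\,t^{-1+1/n-C\ep}$ on this ball. We use H\"older's
inequality and the embedding $W^{1,1}\subset L^{n/(n-1)}$ on it, and sum over a
cover with bounded overlap. For $t\le t_*$ this gives
\[
 \int|S|\,\zeta u\,d\mu_t
 \le C\eta\,t^{-1+1/n-C\ep}\int\bigl(|\nabla(\zeta u)|+\zeta u\bigr)d\mu_t
 \le C\eta\,t^{-1+1/(2n)} .
\]
Also $\int\zeta^2|\nabla u|^2d\mu_t\le Ct^{-1/2}F$ by \eqref{eq:grad}.
Consequently
\begin{align*}
 \frac d{dt}\int\zeta^2u^2d\mu_t
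 &=\int\bigl(u^2\Delta\zeta^2-2\zeta^2|\nabla u|^2-S\zeta^2u^2\bigr)d\mu_t\\
 &\ge-Ct^{-2/3}-C\eta\,t^{-1+1/(2n)} .
\end{align*}

From now on all quantities refer to time $t_*$. We have shown that
$\int\zeta^2u^2\ge1-C\eta$, and hence $\int_{\{\zeta=0\}}u\le C\eta$. The function
$f=\phi^{12}u$ therefore satisfies
\[
 0\le f\le1,\qquad 1-C\eta\le\int f^2\le\int f\le1+2\eta,\qquad
 \int|\nabla f|\le P_0+C\eta .
\]
Put $V(s)=|\{f>s\}|$. Then
\[
 \int_0^1|V(s)-V(\tfrac12)|\,ds=\int|f-\mathbf 1_{\{f>1/2\}}|
 \le2\int f(1-f)\le C\eta .
\]
As $\int_0^1V\,ds=1+O(\eta)$, it follows that $\int_0^1|V(s)-1|\,ds\le C\eta$. For
almost every $s$,
\[
 P(\{f>s\})\ge(1-C\eta)I_n\bigl(1-2|V(s)-1|\bigr).
\]
This is trivial if $|V(s)-1|\ge\frac12$, and follows from
Lemma~\ref{lem:positive} otherwise. The coarea formula now gives
$P_0+C\eta\ge(1-C\eta)I_n$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

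\begin{proof}[Proof of Theorem~\ref{thm:local}]
Part (ii) is contained in Proposition~\ref{prop:existence}. For (i), put
$T=|\Omega|^{2/n}$. We may assume that $\delta+Tr^{-2}$ is smaller than any given
dimensional constant, since otherwise the claim is trivial for large $C_n$. Take
$A$ from Proposition~\ref{prop:iso} and the flow from
Proposition~\ref{prop:existence}. Then $T^{-1}g(Tt)$ is an $\eta$-flow with
$\eta=C(\delta+Tr^{-2})$, and we may take $C\ge2$. Initially its scalar curvature
is at least $-\eta/2$ and $\Omega$ has volume one. Since $r/\sqrt T$ is large,
(F1) and Lemma~\ref{lem:lower} give the remaining hypotheses of
Proposition~\ref{prop:iso}. Scaling back proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Put $\delta=\dN(M,g)$. Every point is $(\delta,r)$-regular for every $r$. Letting
$r\to\infty$ in Theorem~\ref{thm:local}(i) gives \eqref{eq:global}.

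If $\delta$ is small, apply Theorem~\ref{thm:local}(ii) with $Z=\{p\}$ and
$r\to\infty$. The resulting flows have the same initial metric and satisfy
$|\Rm|\le1/t$. By Chen's local estimate \cite[Corollary 3.2]{Chen} and Shi's
estimates, a subsequence converges smoothly on compact subsets of
$M\times[0,\infty)$, as in the proof of \cite[Theorem 1.7]{ST}. The limit
satisfies $\E\le C_n\delta$ and is complete by (F1).

After decreasing $\delta_n$, Lemma~\ref{lem:inj} gives $\inj_{g(t)}(p)\ge\sqrt t$,
and the curvature bound gives $g(t)\le t^{1/2}g(1)$ for $t\ge1$. So every compact
set lies in $B_{g(t)}(p,\sqrt t)$ for large $t$, and this ball is diffeomorphic to
$\R^n$. By the Brown--Stallings lemma \cite[Lemma 3]{Milnor}, a manifold in which
every compact set lies in an open set diffeomorphic to $\R^n$ is itself
diffeomorphic to $\R^n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pseudo}]
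Rescale so that $r^2=\delta^{-1/2}$. Every point of $B_g(p,r/2)$ is
$(\delta,r/2)$-regular. By Theorem~\ref{thm:local}(i), relatively compact subsets
of this ball of volume at most one satisfy the isoperimetric inequality with
constant $(1-\sigma)I_n$, where $\sigma=C\sqrt\delta$.

Let $u$ be as in \eqref{eq:W} and $\tau\le\delta r^2=\sqrt\delta$. The function
$u_1=(u-1)_+$ is positive on a set of volume at most one, and $\|u_1\|_2\le1$. Put
\[
 b^2=e^n\bigl(4\pi(1-\sigma)^2\tau\bigr)^{n/2},\qquad \Xi(s)=s^2\log(b^2s^2).
\]
Symmetrization of $u_1$ and the Euclidean logarithmic Sobolev inequality give
$4\tau\int|\nabla u|^2\ge\int\Xi(u_1)$. Since $\Xi'(s)\le Cbs^2$ and
$0\le u-u_1\le1$, we have $\int\Xi(u_1)\ge\int\Xi(u)-Cb$. Hence \eqref{eq:W} is at
least
\[
 n\log(1-\sigma)-C\tau^{n/4}-\delta,
\]
which tends to zero with $\delta$. This proves the first assertion.

Wang's theorem \cite[Theorem 1.2]{Wang} provides $\delta'=\delta'(n,\ep)>0$ such
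that the stated curvature bound holds up to time $T$ whenever
$\boldsymbol\nu(B_g(p,\sqrt T/\delta'),g,T)\ge-\delta'^2$. By the first assertion,
this holds for $T\le\delta r^2$ once $\delta$ is small.
\end{proof}

\appendix
\section{Appendix}\label{app}

\subsection{Invariance of the quadratic form}

\begin{proof}[Proof of Lemma~\ref{lem:gauge}]
Put
\[
 X_i=\tfrac12a_{ij}(0)y_j+\tfrac14(2\partial_ja_{il}-\partial_ia_{jl})y_jy_l .
\]
Then $a_{ij}=\partial_iX_j+\partial_jX_i$, $\Delta X=0$ and $v_a=X\cdot\nabla U$.
By \eqref{eq:U}, $(\Delta+\lambda)v_a=a_{ij}U_{ij}$ in $B_1$. The terms of
$\D(h+a,v+v_a)$ that are bilinear in $a$ and $v$ therefore sum to
\[
 2\int_{B_1}v\bigl((\Delta+\lambda)v_a-a_{ij}U_{ij}\bigr)=0 .
\]
The terms that are bilinear in $a$ and $h$ are
$\frac12\int\Theta\,\nabla h\cdot\nabla a$ and
\begin{align*}
 \int\bigl(2h(\nabla U,\nabla v_a)-h\nabla U\cdot a\nabla U\bigr)
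 &=\int h_{ij}\bigl(U_iU_l(\partial_jX_l-\partial_lX_j)
   +X_l\partial_l(U_iU_j)\bigr)\\
 &=\int h_{ij}\bigl(\partial_j(\Theta_{il}X_l)-\Theta_{il}\partial_lX_j\bigr)\\
 &=\frac12\int h_{ij}\Theta_l\,\partial_la_{ij}
 =-\frac12\int\Theta\,\nabla h\cdot\nabla a .
\end{align*}
The second equality uses \eqref{eq:Theta}; the terms containing $\psi$ drop out
because $h$ is symmetric and trace free. The last two equalities are integrations
by parts, using $\dv h=0$, $\Delta a=0$, and the vanishing of $\Theta$,
$\nabla\Theta$, $\nabla^2\Theta$ on $\partial B_1$. So all mixed terms cancel.
Taking $(h,v)=(a,v_a)$ shows that $\D(a,v_a)=0$, and the first assertion follows.

In particular $q(h+a)=q(h)$. Subtract from each of $h$ and $k$ the affine tensor
with the same mean and mean gradient, which is TT. By the Poincar\'e inequality,
the remainders have $H^1$ norms at most $C[h]$ and $C[k]$. Since $q$ is a bounded
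quadratic form on $H^1(B_1)$, \eqref{eq:qcont} follows.
\end{proof}

\subsection{The quadratic form on plane waves}

\begin{proof}[Proof of Lemma~\ref{lem:waves}]
The form $q$ is invariant under $y\mapsto-y$ and under complex conjugation, so
$q(\overline He^{i\xi\cdot y})=q(He^{i\xi\cdot y})$. By the parallelogram law we
may assume that $H$ is real.

For $h=He^{i\xi\cdot y}$ we have $v_h=e^{i\xi\cdot y/2}v_0$, where
$v_0=\frac12Hy\cdot\nabla U$. Since $H\xi=0$, the mixed term in \eqref{eq:D} is
\begin{align*}
 2\int\cos\Bigl(\frac{\xi\cdot y}2\Bigr)H\nabla U\cdot\nabla v_0
 &=\int\cos\Bigl(\frac{\xi\cdot y}2\Bigr)
 \Bigl(|H\nabla U|^2+\frac12Hy\cdot\nabla\bigl(H(\nabla U,\nabla U)\bigr)\Bigr)\\
 &=\int\cos\Bigl(\frac{\xi\cdot y}2\Bigr)|H\nabla U|^2 .
\end{align*}
Here we used that the vector field $\cos(\xi\cdot y/2)Hy$ is divergence free. The
remaining terms of \eqref{eq:D} have the form $b_0+b_1|\xi|^2$, with $b_0,b_1$
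depending only on $H$. Thus
\[
 q(h)=b_0+b_1|\xi|^2+\int\cos(\xi\cdot y/2)\,|H\nabla U|^2 .
\]
Replace $\xi$ by $s\xi$. By \eqref{eq:qcont}, $|q(h)|\le C[h]^2=O(s^4)$ as $s\to0$.
Hence $b_0+b_1|\xi|^2$ cancels the Taylor polynomial of degree two of the
integral, which is the stated identity.

For $|y|\le1$ and $\xi\ne0$ we have
$G(\xi\cdot y/2)\ge c\min\{|\xi|^4,|\xi|^2\}\,(\xi\cdot y/|\xi|)^4$. By
compactness, $\int|H\nabla U|^2(e\cdot y)^4dy\ge c|H|^2$ for all unit vectors $e$.
The lower bound follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brendle} S. Brendle, \emph{Sobolev inequalities in manifolds with
nonnegative curvature}, Comm. Pure Appl. Math. \textbf{76} (2023), 2192--2218.

\bibitem{BD} D. Brill and S. Deser, \emph{Variational methods and positive energy
in general relativity}, Ann. Physics \textbf{50} (1968), 548--570.

\bibitem{CarlenLoss} E. A. Carlen and M. Loss, \emph{Sharp constant in Nash's
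inequality}, Int. Math. Res. Not. (1993), no. 7, 213--215.

\bibitem{CC} J. Cheeger and T. H. Colding, \emph{On the structure of spaces with
Ricci curvature bounded below. I}, J. Differential Geom. \textbf{46} (1997),
406--480.

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed,
kernel estimates for functions of the Laplace operator, and the geometry of
complete Riemannian manifolds}, J. Differential Geom. \textbf{17} (1982), 15--53.

\bibitem{Chen} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow},
J. Differential Geom. \textbf{82} (2009), 363--382.

\bibitem{ChengPL} L. Cheng, \emph{Pseudolocality theorems of Ricci flows on
incomplete manifolds}, arXiv:2210.15397.

\bibitem{ChengLS} L. Cheng, \emph{Power series expansions for logarithmic Sobolev,
$\mathcal W$-functionals and rigidity theorems}, arXiv:2409.06117.

\bibitem{ChengGN} L. Cheng, \emph{On the rigidity of manifolds with respect to the
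Gagliardo--Nirenberg inequalities}, J. Math. Pures Appl. \textbf{215} (2026),
103960.

\bibitem{ChengLu} L. Cheng and Z. Lu, \emph{Local rigidity for the sharp Nash
inequality}, arXiv:2610.32560.

\bibitem{CoulhonLedoux} T. Coulhon and M. Ledoux, \emph{Isop\'erim\'etrie,
d\'ecroissance du noyau de la chaleur et transformations de Riesz: un
contre-exemple}, Ark. Mat. \textbf{32} (1994), 63--77.

\bibitem{DHV} O. Druet, E. Hebey and M. Vaugon, \emph{Optimal Nash's inequalities
on Riemannian manifolds: the influence of geometry}, Int. Math. Res. Not. (1999),
no. 14, 735--779.

\bibitem{FJ} N. Fusco and V. Julin, \emph{A strong form of the quantitative
isoperimetric inequality}, Calc. Var. Partial Differential Equations \textbf{50}
(2014), 925--937.

\bibitem{GW} R. E. Greene and H. Wu, \emph{$C^\infty$ approximations of convex,
subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup.
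\textbf{12} (1979), 47--84.

\bibitem{He} F. He, \emph{Existence and applications of Ricci flows via
pseudolocality}, arXiv:1610.01735.

\bibitem{Hochard} R. Hochard, \emph{Th\'eor\`emes d'existence en temps court du
flot de Ricci pour des vari\'et\'es non-compl\`etes, non-\'effondr\'ees, \`a
courbure minor\'ee}, Ph.D. thesis, Universit\'e de Bordeaux, 2019.

\bibitem{HuangPeng} S. Huang and Z. Peng, \emph{Local entropy and pseudolocality
for complete Ricci flows}, arXiv:2612.05623.

\bibitem{Kristaly} A. Krist\'aly, \emph{Volume growths versus Sobolev
inequalities}, arXiv:2501.16199.

\bibitem{Ledoux} M. Ledoux, \emph{A simple analytic proof of an inequality by
P. Buser}, Proc. Amer. Math. Soc. \textbf{121} (1994), 951--959.

\bibitem{LNN} M.-C. Lee, A. Naber and R. Neumayer, \emph{$d_p$ convergence and
$\epsilon$-regularity theorems for entropy and scalar curvature lower bounds},
Geom. Topol. \textbf{27} (2023), 227--350.

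\bibitem{LeeTam} M.-C. Lee and L.-F. Tam, \emph{Some local maximum principles along
Ricci flows}, Canad. J. Math. \textbf{74} (2022), 329--348.

\bibitem{Milnor} J. Milnor, \emph{Differential topology}, Lectures on Modern
Mathematics, Vol. II, Wiley, New York, 1964, 165--183.

\bibitem{Nash} J. Nash, \emph{Continuity of solutions of parabolic and elliptic
equations}, Amer. J. Math. \textbf{80} (1958), 931--954.

\bibitem{Perelman} G. Perelman, \emph{The entropy formula for the Ricci flow and
its geometric applications}, arXiv:math/0211159.

\bibitem{Shi} W.-X. Shi, \emph{Deforming the metric on complete Riemannian
manifolds}, J. Differential Geom. \textbf{30} (1989), 223--301.

\bibitem{ST} M. Simon and P. M. Topping, \emph{Local mollification of Riemannian
metrics using Ricci flow, and Ricci limit spaces}, Geom. Topol. \textbf{25} (2021),
913--948.

\bibitem{Wang} B. Wang, \emph{The local entropy along Ricci flow, Part B: the
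pseudo-locality theorems}, arXiv:2010.09981.

\end{thebibliography}
\end{document}
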